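\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\DeclareMathOperator{\Bin}{Bin}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}

\title{A short proof that small maximal clusters are very unlikely\\ in critical random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Ambroggio proved that, in the critical window of the Erd\H{o}s--R\'enyi graph and of percolation on a random $d$-regular graph, all components have fewer than $n^{2/3}/A$ vertices with probability at most $\exp(-cA^{3/2})$. We give a short, elementary proof of this theorem. The exploration process is cut into order $A^{3/2}$ blocks of fixed length, and each block gives an independent chance of at least $1/72$ to find a large component. This last estimate needs only a fourth moment and Kolmogorov's inequality. The proof gives explicit values of $c$ and removes all upper restrictions on $A$. It also applies to the critical random intersection graph and the critical quantum random graph, where it improves the known exponent from $3/5$ to $3/2$.
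\end{abstract}

\section{Introduction}

In many critical random graphs $\GG$ on $n$ vertices, a largest component $\Cmax(\GG)$ has size of order $n^{2/3}$. This note is about the lower tail of that size,
\begin{equation}\label{problem}
\PP\big(|\Cmax(\GG)|<n^{2/3}/A\big),
\end{equation}
where $A$ is large and may depend on $n$.

The first model we consider is the Erd\H{o}s--R\'enyi graph $\GG(n,p)$, in which pairs of vertices are joined independently with probability $p$. Its critical window is $p=(1+\lambda n^{-1/3})/n$ with $\lambda\in\mathbb{R}$. By enumerative methods, Pittel \cite[Corollary 2]{Pittel} showed that the limit of \eqref{problem} as $n\to\infty$ is $\exp(-\Theta(A^{3/2}))$ for large fixed $A$. Nachmias and Peres \cite{NP1} found a short martingale proof of the weaker bound $O(A^{-3/5})$.

The second model is $\GG(n,d,p)$, obtained from a uniformly random simple $d$-regular graph on $n$ vertices by keeping each edge independently with probability $p$. Here the window is $p=(1+\lambda n^{-1/3})/(d-1)$, and Nachmias and Peres \cite{NP2} bounded \eqref{problem} by $O(A^{-1/2})$. See \cite{DA22} for a unified account of such polynomial bounds.

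De Ambroggio \cite[Theorem 1.1]{DA24} then proved by probabilistic arguments that \eqref{problem} is at most $\exp(-cA^{3/2})$ in both models. His theorem holds for large $n$, and allows $A_0\le A=o(n^{2/3})$ for $\GG(n,p)$ and $A_0\le A=O(n^{1/6})$ for $\GG(n,d,p)$.

\subsection{Main result}

Our aim is to give a much simpler proof of De Ambroggio's theorem. We obtain it in the following stronger form, in which $n$ is any integer for which the model is defined.

\begin{thm}\label{main}
Let $\lambda\in\mathbb{R}$ and $p=(1+\lambda n^{-1/3})/n$. For every $A\ge 10^{10}\max\{\lambda^2,1\}$,
\begin{equation}\label{mainER}
\PP\big(|\Cmax(\GG(n,p))|<n^{2/3}/A\big)\le \exp\big(-10^{-7}A^{3/2}\big).
\end{equation}
Let $d\ge 3$, $\lambda\in\mathbb{R}$ and $p=(1+\lambda n^{-1/3})/(d-1)$. There is a constant $A_1(d)$ such that, for every $A\ge\max\{10^{10}\lambda^2,A_1(d)\}$,
\begin{equation}\label{mainReg}
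\PP\big(|\Cmax(\GG(n,d,p))|<n^{2/3}/A\big)\le \exp\big(-10^{-7}d^{-2}A^{3/2}\big).
\end{equation}
\end{thm}

\begin{obs}
Both $A$ and $\lambda$ may depend on $n$, and no upper bound on $A$ is imposed. As far as we know, \eqref{mainReg} is new when $A/n^{1/6}\to\infty$. Pittel's result shows that the exponent $3/2$ in \eqref{mainER} is best possible. We have not tried to optimise the numerical constants.
\end{obs}

\subsection{Related work}

The proof in \cite[Section 2]{DA24} treats each \emph{component} as a trial, which succeeds if the component has at least $T\approx n^{2/3}/A$ vertices. This creates two difficulties. First, a success has probability of order only $T^{-1/2}$, and this order must be established for a self-interacting process with negative drift. For $\GG(n,p)$ that is done with a change of measure from \cite{DAR1} and the ballot theorem of Addario-Berry and Reed \cite{ABR}. For $\GG(n,d,p)$ it uses estimates from \cite{DAR2} on walks that stay above a curve. Second, the trials start at random times, which have to be controlled by a separate large deviation bound. We take the trials to be \emph{time intervals of fixed length}. The success probability is then a constant and the starting times are deterministic, so neither difficulty arises.

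The ingredients of our argument have the following sources. The exploration process is due to Martin-L\"of \cite{ML} and Karp \cite{Karp}, and we drive it with coins tossed in advance, as in \cite{KS}. The comparison with a random walk up to a time of order $A^{1/2}n^{2/3}$ comes from \cite{DA24}. For regular graphs this comparison rests on counting fresh vertices, as in \cite{NP2,DAR2}. Bounding a one-sided probability from below by means of four moments is a standard technique \cite{Berger,LR,HZZ}.

The idea of producing a large component in two stages, by first reaching a given height and then staying positive, is that of Nachmias and Peres \cite{NP1}. The argument closest to ours is in \cite[Section 3]{DA24}, where the first stage is repeated in many time blocks. There the second stage is attempted only once, so it must succeed with very high probability. This forces a large height and leads to the bound $\exp(-cA^{3/5})$. Our contribution is the observation that repeating \emph{both} stages in every block, with a height of order only $\sqrt T$, gives the optimal exponent from crude estimates.

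\subsection{Notation and structure of the paper}

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$, and iid stands for independent and identically distributed. A \emph{$p$-coin} is a Bernoulli random variable of mean $p$. All finite sets carry a fixed ordering, to which words such as ``first'' and ``$j$-th'' refer.

\paragraph{Structure of the paper.} Section \ref{secmain} contains the complete proof of Theorem \ref{main}. Section \ref{secmore} applies the same argument to the two other models studied in \cite{DA24}.

\subsection{Two standard tools}

We quote only the following two results. The first is Kolmogorov's inequality.

\begin{lem}\label{kolm}
Let $X_1,\dots,X_T$ be independent, with mean $0$ and variance $1$. Then, for all $x>0$,
\[\PP\Big(\max_{j\in[T]}|X_1+\dots+X_j|\ge x\Big)\le T/x^2.\]
\end{lem}

The second concerns the \emph{configuration model}. For $dn$ even, give each of $n$ vertices $d$ \emph{stubs}, choose a uniformly random pairing of the $dn$ stubs, and regard each pair as an edge. The pairing can be generated by repeatedly selecting any unpaired stub and matching it to a uniformly chosen other unpaired stub.

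\begin{lem}[Bollob\'as \cite{Bol}]\label{config}
Fix $d\ge3$. The probability that this multigraph is simple tends to $e^{(1-d^2)/4}$ as $n\to\infty$ with $dn$ even. Conditioned on being simple, it is a uniformly random simple $d$-regular graph.
\end{lem}

\section{Proof of Theorem \ref{main}}\label{secmain}

After a short heuristic, we state an estimate for random walks (Proposition \ref{block}) and deduce from it both parts of the theorem. The estimate is proved in Section \ref{secblock}.

\subsection{Heuristic derivation of the exponent}

Explore $\GG(n,1/n)$ one vertex at a time, and let $Y_t$ be the number of vertices waiting to be explored after step $t$. To find a component of size $T\approx n^{2/3}/A$, we need $Y$ to stay positive for $T$ consecutive steps. During the first $M$ steps, the drift of $Y$ is no worse than about $-M/n$. Over a block of order $T$ steps this costs about $TM/n$, while the fluctuations are of order $\sqrt T$. So the drift is harmless if $M$ is a small multiple of $n/\sqrt T$, and each block then has a constant chance of containing $T$ consecutive positive values. The number of blocks is of order $M/T$, that is, of order $n/T^{3/2}\approx A^{3/2}$.

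\subsection{The block estimate and the choice of parameters}\label{secpar}

\begin{prop}\label{block}
Let $T,m$ be positive integers and $M\coloneqq100Tm$. Let $\xi_1,\dots,\xi_M$ be iid with mean $\mu$ and variance $\sigma^2\in(0,\infty)$, and suppose that
\begin{equation}\label{hyp}
\mu\ge-\frac{\sigma}{100\sqrt T}\qquad\text{and}\qquad \EE\big[(\xi_1-\mu)^4\big]\le 99T\sigma^4.
\end{equation}
On the same probability space, let $Y_0,\dots,Y_M$ be non-negative random variables, and let $\mathcal{E}$ be an event on which
\begin{itemize}
\item[(a)] $Y_t-Y_{t-1}\ge\xi_t$ for all $t\in[M]$;
\item[(b)] no $T+1$ consecutive terms of $Y_1,\dots,Y_M$ are all positive.
\end{itemize}
Then $\PP(\mathcal{E})\le e^{-m/72}$.
\end{prop}

We choose the parameters for both models at once. Put $D\coloneqq1$ for $\GG(n,p)$ and $D\coloneqq d$ for $\GG(n,d,p)$, and let $A\ge10^{10}\max\{\lambda^2,D^4\}$. We may assume that $n\ge A^{3/2}$, since otherwise the event in \eqref{problem} is empty. Set $y\coloneqq10^{-5}A^{3/2}/D^2$, so that $y\ge10^{10}D^4$, and define
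\[R\coloneqq\lfloor n^{2/3}/A\rfloor,\qquad T\coloneqq DR,\qquad m\coloneqq\lfloor y\rfloor,\qquad M\coloneqq100Tm.\]
To prove Theorem \ref{main}, it suffices to show that $\PP(|\Cmax|\le R)\le e^{-y/100}$.

Since $n\ge(AR)^{3/2}$, we have
\begin{equation}\label{delta}
\delta\coloneqq\frac{2DM}{n}+\frac{|\lambda|}{n^{1/3}}\le\frac{200\cdot10^{-5}}{\sqrt R}+\frac{|\lambda|}{\sqrt{AR}}\le\frac1{200\sqrt R}.
\end{equation}
In particular $R\le M\le n/400$. By \eqref{delta}, the hypotheses \eqref{hyp} hold as soon as
\begin{equation}\label{check}
\mu\ge-\delta,\qquad \sigma^2\ge D/4,\qquad \EE\big[(\xi_1-\mu)^4\big]\le16D\sigma^4.
\end{equation}

\subsection{Proof of Theorem \ref{main}: the $\GG(n,p)$ model}\label{secER}

Let $(I_{t,j})_{t\in[M],\,j\in[n]}$ be independent $p$-coins. Each vertex is \emph{unseen}, \emph{active} or \emph{explored}, and initially all are unseen.

\medskip\noindent\textbf{Algorithm 1.} For $t=1,\dots,M$:
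\begin{itemize}
\item[(i)] If no vertex is active, activate the first unseen vertex. We call this a \emph{restart}.
\item[(ii)] Let $u_t$ be the first active vertex. For each $j$, join $u_t$ to the $j$-th unseen vertex if and only if $I_{t,j}=1$.
\item[(iii)] Activate the vertices just joined to $u_t$, and declare $u_t$ explored.
\end{itemize}
No pair of vertices is examined twice and no coin is used twice. Hence, after deciding the remaining pairs with further $p$-coins, we obtain $\GG(n,p)$. Let $Y_t$ be the number of active vertices after step $t$, with $Y_0=0$. Let $\mathcal{E}\coloneqq\{|\Cmax|\le R\}$, and define the iid variables
\begin{equation}\label{xiER}
\xi_t\coloneqq\sum_{j=1}^{n-2M}I_{t,j}-1.
\end{equation}

All vertices activated from one restart until just before the next lie in a single component. So on $\mathcal{E}$ at most $R$ vertices are active at any moment, and in (ii) at least $n-M-R\ge n-2M$ vertices are unseen. This gives (a). If $Y_s,\dots,Y_{s+T}$ are all positive, then $u_s,\dots,u_{s+T}$ are $T+1>R$ distinct vertices of one component, which is impossible on $\mathcal{E}$. This gives (b).

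Since $\xi_1+1$ has the $\Bin(n-2M,p)$ distribution,
\[\mu=\Big(1-\frac{2M}n\Big)\big(1+\lambda n^{-1/3}\big)-1\ge-\delta,\qquad \sigma^2=(1+\mu)(1-p)\ge\frac14.\]
Moreover, $\xi_1-\mu$ is a sum of independent centred variables with values in $[-1,1]$, so its fourth moment is at most $\sigma^2+3\sigma^4\le7\sigma^4$. Thus \eqref{check} holds, and Proposition \ref{block} gives $\PP(\mathcal{E})\le e^{-m/72}\le e^{-y/100}$. This proves \eqref{mainER}.\qed

\subsection{Proof of Theorem \ref{main}: the $\GG(n,d,p)$ model}

We first consider percolation on the configuration model. Let $I_1,\dots,I_M$ be $p$-coins and let $U_1,\dots,U_M$ be uniform on $(0,1]$, all independent. Each stub is \emph{unseen}, \emph{active} or \emph{paired}, and initially all are unseen. A vertex is \emph{fresh} if all its $d$ stubs are unseen.

\medskip\noindent\textbf{Algorithm 2.} For $t=1,\dots,M$:
\begin{itemize}
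\item[(i)] If no stub is active, take the first vertex with an unseen stub and activate all its unseen stubs (a restart).
\item[(ii)] Let $e_t$ be the first active stub. List the other $dn-2t+1$ unpaired stubs, beginning with those at fresh vertices. Pair $e_t$ with the stub $h_t$ in position $\lceil(dn-2t+1)U_t\rceil$.
\item[(iii)] Keep this edge if and only if $I_t=1$. In that case, activate all unseen stubs at the vertex of $h_t$.
\end{itemize}
Given the past, $h_t$ is uniform among the listed stubs. Hence, after pairing the remaining stubs uniformly and keeping each of the new edges with probability $p$, we obtain the percolated configuration model. Let $\mathcal{E}$ be the event that all its components have at most $R$ vertices. Let $Y_t$ be the number of active stubs after step $t$, with $Y_0=0$, and define the iid variables
\[\xi_t\coloneqq(d-1)I_t-1-d\,\mathbf{1}\{U_t>1-2M/n\}.\]

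At most two vertices cease to be fresh in each step, so the first $d(n-2M)$ stubs of the list always belong to fresh vertices. If $U_t\le1-2M/n$, then $h_t$ is one of these stubs, and so $Y_t-Y_{t-1}\ge(d-1)I_t-1=\xi_t$. Otherwise $Y_t-Y_{t-1}\ge-2\ge\xi_t$. This gives (a). If $Y_s,\dots,Y_{s+T}$ are all positive, then no restart separates the steps $s,\dots,s+T$. In that case $e_s,\dots,e_{s+T}$ are $dR+1$ distinct stubs at the vertices of one component, which is impossible on $\mathcal{E}$. This gives (b).

We have $\mu=\lambda n^{-1/3}-2dM/n\ge-\delta$. As $I_1$ and $U_1$ are independent, $d\ge3$ and $\delta\le1/200$,
\[\sigma^2\ge(d-1)^2p(1-p)\ge(1-\delta)(d-2-\delta)\ge d/4.\]
Also $|\xi_1-\mu|\le2d$, so $\EE[(\xi_1-\mu)^4]\le4d^2\sigma^2\le16d\sigma^4$. Thus \eqref{check} holds, and Proposition \ref{block} gives $\PP(\mathcal{E})\le e^{-m/72}\le e^{-y/80}$.

Finally, recall that $n\ge A^{3/2}$. By Lemma \ref{config}, if $A_1(d)\ge10^{10}d^4$ is large enough, then the underlying multigraph is simple with probability at least $e^{-d^2}$. Conditioning on this event and using $y\ge400d^2$, we get
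\[\PP\big(|\Cmax(\GG(n,d,p))|\le R\big)\le e^{d^2}e^{-y/80}\le e^{-y/100}.\]
This proves \eqref{mainReg}.\qed

\subsection{Proof of Proposition \ref{block}}\label{secblock}

Cut $[M]$ into $m$ consecutive blocks of length $100T$. Call the block $\{s+1,\dots,s+100T\}$ \emph{good} if
\[\xi_{s+1}+\dots+\xi_{s+j}>0\qquad\text{for all }99T\le j\le100T.\]
If this block is good and (a) holds, then $Y_{s+j}>Y_s\ge0$ for these $T+1$ values of $j$, so (b) fails. Hence no block is good on $\mathcal{E}$. The blocks are good independently and with equal probability. It therefore suffices to show that the first block is good with probability at least $1/72$, because then $\PP(\mathcal{E})\le(1-1/72)^m\le e^{-m/72}$.

Let $W_j\coloneqq\sigma^{-1}\sum_{t\le j}(\xi_t-\mu)$, $N\coloneqq99T$ and $Z\coloneqq W_N/\sqrt N$. Then $\EE[Z]=0$, $\EE[Z^2]=1$ and, by \eqref{hyp},
\[\EE[Z^4]=\frac{\EE[(\xi_1-\mu)^4]}{N\sigma^4}+\frac{3(N-1)}{N}\le4.\]
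The polynomial
\[f(z)\coloneqq(z+2)^2\big(3-(z-2)^2\big)=-z^4+11z^2+12z-4\]
is positive only when $|z-2|<\sqrt3$, and in that case $1/4<z<4$ and $f(z)\le6^2\cdot3=108$. Consequently
\[108\,\PP(Z>1/4)\ge\EE[f(Z)]\ge-4+11-4=3,\]
so that $\PP(W_N>\sqrt N/4)\ge1/36$.

By Lemma \ref{kolm}, the event $\{\max_{j\in[T]}|W_{N+j}-W_N|<\sqrt{2T}\}$ has probability at least $1/2$, and it is independent of $W_N$. So with probability at least $1/72$,
\[W_j>\big(\sqrt{99}/4-\sqrt2\big)\sqrt T>\sqrt T\qquad\text{for all }99T\le j\le100T.\]
For these $j$ we have $j\mu\ge-\sigma\sqrt T$ by \eqref{hyp}. On the event just described we therefore get $\xi_1+\dots+\xi_j=\sigma W_j+j\mu>0$, and the first block is good. This proves the proposition, and completes the proof of Theorem \ref{main}.\qed

\section{The exponent $3/2$ in two other critical models}\label{secmore}

In the \emph{random intersection graph} $\GG(n,k,p)$, each of $n$ vertices has each of $k$ attributes independently with probability $p$, and two vertices are adjacent if they share an attribute. For $k=\lfloor\beta n\rfloor$ and $p=\gamma/n$ with $\beta,\gamma>0$, the model is critical when $\beta\gamma^2=1$ \cite{LL}.

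For the \emph{quantum random graph} $\GG(n,\beta,\nu)$, take $n$ copies of a circle of length $\beta$, and cut each at the points of an independent Poisson process of intensity $\nu>0$. The resulting arcs are the vertices, with an uncut circle counting as one arc. Each pair of circles has an independent Poisson process of \emph{links}, of intensity $1/n$ on the circle of length $\beta$. A link at position $x$ joins the two arcs, one from each circle of the pair, that contain $x$. Let $\ell\le\beta$ be the length of the arc containing a given position on a given circle. The model is critical \cite{IL,DLV} when
\[\EE[\ell]=\nu^{-1}\big(2(1-e^{-\nu\beta})-\nu\beta e^{-\nu\beta}\big)=1.\]

For these two critical models, \cite[Theorem 3.1]{DA24} bounds \eqref{problem} by $\exp(-cA^{3/5})$ when $A_0\le A=O(n^{5/12})$. It is predicted there that the exponent can be raised to $3/2$, and we confirm this.

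\begin{thm}\label{second}
Let $\GG$ be the critical random intersection graph or the critical quantum random graph. There are $A_0,c>0$, depending only on $(\beta,\gamma)$ or $(\beta,\nu)$ respectively, such that for all $A\ge A_0$ and all $n$ for which $\GG$ is defined,
\[\PP\big(|\Cmax(\GG)|<n^{2/3}/A\big)\le\exp\big(-cA^{3/2}\big).\]
\end{thm}

The next proposition contains everything that depends on the model.

\begin{prop}\label{couple}
For either model there is a positive integer $K$, depending only on the fixed parameters, with the following property. For all integers $1\le R\le M\le n/(2K)$, one can construct on one probability space the graph $\GG$, non-negative variables $Y_0,\dots,Y_M$, iid variables $\xi_1,\dots,\xi_M$ and an event $\mathcal{H}$, such that
\begin{equation}\label{three}
\EE[\xi_1]\ge-KM/n,\qquad\PP(\xi_1=-1)\ge1/K,\qquad\EE[\xi_1^4]\le K,\qquad\PP(\mathcal{H}^c)\le e^{-M},
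\end{equation}
and such that on $\mathcal{E}\coloneqq\{|\Cmax(\GG)|\le R\}\cap\mathcal{H}$ conditions (a) and (b) hold for every integer $T\ge R$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{second}]
As before, we may assume that $n\ge A^{3/2}$. Put $R\coloneqq\lfloor n^{2/3}/A\rfloor$, $T\coloneqq3K^3R$, $m\coloneqq\lfloor\varepsilon A^{3/2}\rfloor$ and $M\coloneqq100Tm$. Then $M/n\le300K^3\varepsilon/\sqrt R$, so we can fix $\varepsilon=\varepsilon(K)>0$ such that
\[\frac{KM}{n}\le\frac1{200\sqrt{KT}}\le\frac12.\]
For $A_0$ large we have $m\ge1$, and Proposition \ref{couple} applies. By \eqref{three} we have $\mu\ge-1/2$, whence $\sigma^2\ge(1+\mu)^2\,\PP(\xi_1=-1)\ge1/(4K)$. It follows that $\mu\ge-\sigma/(100\sqrt T)$ and $\EE[(\xi_1-\mu)^4]\le16K\le256K^3\sigma^4\le99T\sigma^4$. Proposition \ref{block} now gives
\[\PP\big(|\Cmax(\GG)|\le R\big)\le e^{-m/72}+e^{-M}\le2e^{-m/72},\]
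which is at most $\exp(-\varepsilon A^{3/2}/100)$ if $A_0$ is large enough.
\end{proof}

It remains to prove Proposition \ref{couple}. Below, $K$ is taken sufficiently large, so that $n$ is large and $M/n$ is small. Implicit constants depend only on the fixed parameters. In both models $\xi_1\ge-1$, so a bound on $\EE[e^{\xi_1+1}]$ gives a bound on $\EE[\xi_1^4]$.

\subsection{The $\GG(n,k,p)$ model}

We use the exploration of \cite[Section 3.2]{DA24}; see \cite{LL,Fed} for similar comparisons with iid variables. Take independent $p$-coins $I_{t,a}$ and $I_{t,a,j}$, for $t\in[M]$, $a\in[k]$ and $j\in[n]$. Initially all attributes are \emph{unused}. Run Algorithm 1, deciding the edges in (ii) as follows. The vertex $u_t$ has the $a$-th unused attribute if and only if $I_{t,a}=1$. If it does, then the $j$-th unseen vertex has that attribute if and only if $I_{t,a,j}=1$, in which case this vertex is joined to $u_t$. The attributes just given to $u_t$ become \emph{used} at the end of the step. No vertex--attribute pair is examined twice, so deciding the other pairs with further coins yields $\GG(n,k,p)$.

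Let $B\coloneqq\lceil2\beta\gamma\rceil+1$ and $k'\coloneqq k-BM>0$. Let $Y_t$ count the active vertices, and put
\[\xi_t\coloneqq\#\big\{j\in[n-2M]:I_{t,a}I_{t,a,j}=1\text{ for some }a\in[k']\big\}-1,\qquad \mathcal{H}\coloneqq\Big\{\sum_{t,a}I_{t,a}\le BM\Big\}.\]
The $\xi_t$ are iid. Markov's inequality for the exponential of the sum gives $\PP(\mathcal{H}^c)\le e^{-BM}(1+2p)^{Mk}\le e^{-M}$. On $\mathcal{H}$ at least $k'$ attributes are unused at every step, so (a) and (b) hold on $\mathcal{E}$ as in Section \ref{secER}.

For the moments, let $x\coloneqq k'p^2$. Since $\beta\gamma^2=1$, we have $1-(B+1)\gamma^2M/n\le nx\le1$, and hence
\[\EE[\xi_1]+1=(n-2M)\big(1-(1-p^2)^{k'}\big)\ge(n-2M)(x-x^2/2)\ge1-O(M/n).\]
Next, $\PP(\xi_1=-1)\ge(1-p)^k\ge e^{-2\beta\gamma}$, as $p\le1/2$. Finally, $\xi_1+1\le\sum_aI_{1,a}\sum_jI_{1,a,j}$, so
\[\EE[e^{\xi_1+1}]\le\big(1+p(1+2p)^n\big)^k\le\exp\big(\beta\gamma e^{2\gamma}\big).\]
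This proves \eqref{three}.\qed

\subsection{The $\GG(n,\beta,\nu)$ model}

We use the reduced exploration of Dembo, Levit and Vadlamani \cite{DLV}, which visits one arc per circle. Run Algorithm 1 on the $n$ circles, with $Y_t$ counting the active circles. Each circle receives a marked position when it is activated, and at a restart this is a fixed position $0$. In (ii), reveal the cuts of $u_t$, and let $\ell_t$ be the length of the arc containing its mark. Then reveal the links between $u_t$ and the unseen circles. Put $I_{t,j}=1$ if some link to the $j$-th unseen circle falls in the marked arc of $u_t$, and $I_{t,j}=0$ otherwise. If $I_{t,j}=1$, that circle is activated in (iii) and marked at the position of the first such link.

None of these Poisson processes has been examined before step $t$. By rotation invariance, $\ell_t$ is therefore independent of the past and distributed as $\ell$. Given the past and $\ell_t$, the $I_{t,j}$ are independent $(1-e^{-\ell_t/n})$-coins. Extend them to all $j\in[n]$ with extra coins of the same kind, and define $\xi_t$ by \eqref{xiER}. The $\xi_t$ are then iid.

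The marked arcs of the circles activated from one restart until just before the next are distinct vertices of a single component. So (a) and (b) hold on $\mathcal{E}$ as in Section \ref{secER}, with $\mathcal{H}$ the whole space. Since $\EE[\ell]=1$ and $\ell\le\beta$,
\[\EE[\xi_1]+1=(n-2M)\,\EE\big[1-e^{-\ell/n}\big]\ge\Big(1-\frac{2M}n\Big)\Big(1-\frac{\beta^2}{2n}\Big)\ge1-O(M/n).\]
Also $\PP(\xi_1=-1)\ge e^{-\beta}$ and $\EE[e^{\xi_1+1}]\le(1+2\beta/n)^n\le e^{2\beta}$. This proves \eqref{three}, and completes the proof of Proposition \ref{couple}.\qed

\end{document}
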